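\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Ks}{\mathsf{KS}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{A non-branching locally Minkowski $\CD$ space\\ which is not bi-Lipschitz to any $\RCD$ space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
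We construct a compact $\CD(K,N)$ space $(\X,\di,\m)$ such that:
\begin{itemize}
\item[i)] $\X$ is non-branching and, outside a negligible set, it is a smooth Finsler manifold of dimension four whose norms are as close to Euclidean as we wish,
\item[ii)] $\X$ has no bi-Lipschitz embedding into any $\RCD(K',N')$ space with $N'<\infty$.
\end{itemize}
Being locally Minkowski, this space carries a canonical infinitesimally Hilbertian distance equivalent to $\di$. By ii), neither this distance nor any other equivalent Hilbertian one satisfies a finite dimensional curvature-dimension condition, whatever the reference measure. There is also a non-compact example with $K=0$.
\end{abstract}

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of \textsc{Lott}--\textsc{Villani} \cite{LV} and \textsc{Sturm} \cite{St} does not distinguish Riemannian from Finsler geometry. Most of the known structure theory needs the additional assumption, introduced by \textsc{Gigli} \cite{Gi1}, that the space is infinitesimally Hilbertian, which defines the class of $\RCD(K,N)$ spaces. Without it even rectifiability is open; the most recent progress is due to \textsc{Li} \cite{Li} and to \textsc{Magnabosco} and \textsc{Rossi} \cite{MRo}. One would therefore like to reduce the first theory to the second, replacing the distance of a $\CD$ space by an equivalent one for which the space is $\RCD$. For a normed space this is possible, since all norms on $\R^n$ are equivalent.

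\textsc{Magnabosco} and \textsc{Rigoni} \cite{MR} carried out the first half of this plan. On a locally Minkowski length space which is doubling and supports a Poincar\'e inequality, they showed that the intrinsic distance $\di_\Ks$ of the Korevaar-Schoen energy is equivalent to $\di$ and infinitesimally Hilbertian. They also observed an obstruction to the second half. $\RCD$ spaces have constant dimension, by \textsc{Bru\`e} and \textsc{Semola} \cite{BS}, while the $\CD$ spaces of \textsc{Magnabosco} \cite{Ma1,Ma2} do not. These examples, however, rely on the $\ell^\infty$ norm and on massive branching of geodesics, which is excluded in almost all applications of the $\CD$ condition. So the question remains for non-branching spaces of constant dimension.

We answer it in the negative. We allow the measure and both curvature-dimension parameters to change, and we rule out embeddings as well as homeomorphisms.

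\begin{theorem}\label{thm:main}
Let $P>2$ and $K<0$. There is a compact $\CD(K,20)$ space $(\X,\di,\m)$, homeomorphic to the product of a closed disc and a $2$-torus, with the following properties.
\begin{enumerate}
\item[(i)] $(\X,\di)$ is non-branching.
\item[(ii)] The boundary of $\X$ is $\m$-negligible. The interior is a smooth reversible Finsler manifold with a smooth positive measure, and each of its tangent spaces is isometric to a subspace of $L^P$.
\item[(iii)] There is a point $o\in\X$ no neighborhood of which has a bi-Lipschitz embedding into an $\RCD(K',N')$ space, for any $K'\in\R$ and $N'<\infty$.
\end{enumerate}
There is also a proper $\CD(0,20)$ space, homeomorphic to the product of a closed half-plane and a $2$-torus, which satisfies (i)--(iii).
\end{theorem}

By (ii) the space is locally Minkowski and has constant dimension. Its norms are uniformly convex and uniformly smooth, with moduli independent of the point. By a theorem of \textsc{Lewis} \cite{Le}, their Banach-Mazur distance from the Euclidean norm is at most $4^{1/2-1/P}$, which tends to $1$ as $P\to2$. In particular $\di_\Ks$ exists on the compact example, but it satisfies no finite dimensional $\CD$ condition (Corollary \ref{cor:KS}). The failure also shows up quantitatively among smooth compact Finsler manifolds with convex boundary (Corollary \ref{cor:smooth}).\\

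The obstruction is the following. In an $\RCD$ space the metric differential of a bi-Lipschitz surface is Euclidean, by the splitting theorem. Our space contains countably many tori, indexed by a tree, and each of them is a limit of its children. An embedding into an $\RCD$ space would put quadratic forms on the tangent planes of these tori, and lengths can only increase when we pass to the children. Now the $\ell^P$ norm grows by a term of order $\tau^P$ when we move a distance $\tau$ off an axis, whereas a quadratic form grows by a term of order $\tau^2$ on at least one side. Iterating with $\sum\tau_j^P<\infty=\sum\tau_j^2$ gives a contradiction. To fit this tree in a $\CD$ space we use a base whose Ricci curvature blows up at the boundary, and we let the norms vary so slowly that this curvature absorbs all the errors.

Several ingredients have precedents. The base is the weighted Grushin half-plane, which appears as a Ricci limit in the work of \textsc{Pan} and \textsc{Wei} \cite{PW} and was studied in \cite{DHPW}. Differentiation and splitting were combined by \textsc{Huang} and \textsc{Sun} \cite{HS} to prove non-embedding theorems for nilpotent groups. Accumulating a small stretch over many generations is the method of \textsc{Laakso} \cite{La} and of \textsc{Lang} and \textsc{Plaut} \cite{LP}. The difficulty of following a monotone family of convex bodies by monotone ellipsoids is familiar from streaming algorithms \cite{MMO}. Finally, \textsc{Ohta} \cite{Oh2} gave $\CD$ spaces in which geodesics branch only in a subspace of codimension one, something that cannot happen in $\RCD$ spaces by a theorem of \textsc{Deng} \cite{De}. Branching, however, is not a bi-Lipschitz invariant.

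Our method has two limits. It needs $P>2$, so we do not decide whether a $\CD$ space with uniformly elliptic norms (modulus of convexity and of smoothness both quadratic) is bi-Lipschitz to an $\RCD$ space. Moreover our examples are rectifiable, so they do not settle the rectifiability problem. They do show that it cannot be solved by a bi-Lipschitz reduction to the $\RCD$ theory.

\section{Preliminaries}

All measures have full support, and geodesics are minimizing and have constant speed unless we speak of the geodesic equation. A space is \emph{non-branching} if two geodesics $[0,1]\to\X$ which agree on some $[0,t]$, $t>0$, are equal. The conditions $\CD(K,N)$ and $\RCD(K,N)$ are stable under pointed measured Gromov-Hausdorff convergence, and for $N<\infty$ the corresponding classes of normalized pointed spaces are precompact \cite{St,Vi,GMS}.

\subsection{The weighted Ricci curvature}

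Let $(Y,F)$ be a reversible Finsler manifold of dimension $n$, with $F$ smooth and strongly convex off the zero section, and let $\m$ be a smooth positive measure. Let $g_v$ be the Hessian of $F^2/2$ at $v\ne0$. Along the solution $\gamma$ of the geodesic equation with $\dot\gamma(0)=v$, write $\m=e^{-\psi(t)}\vol_{g_{\dot\gamma(t)}}$, and for $N>n$ set
\[
\Ric_\infty(v):=\Ric(v)+\psi''(0),\qquad \Ric_N(v):=\Ric_\infty(v)-\frac{\psi'(0)^2}{N-n}.
\]
Both functions are even and $2$-homogeneous in $v$.

\begin{theorem}[{\cite[Theorem 1.2]{Oh1}}]\label{thm:ohta}
Let $(Y,F)$ be complete and let $\mu_0,\mu_1\ll\m$ be compactly supported probability measures. If $\Ric_N\ge KF^2$ along all geodesics from $\operatorname{supp}\mu_0$ to $\operatorname{supp}\mu_1$, then the $\CD(K,N)$ inequality holds between $\mu_0$ and $\mu_1$.
\end{theorem}

\noindent In \cite{Oh1} the curvature bound is assumed everywhere. The proof integrates an inequality for the Jacobian along each transport geodesic, and uses the bound only there.

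We also need the Bochner formula of \textsc{Ohta} and \textsc{Sturm} \cite{OS}. If $\Psi$ is smooth and $d\Psi\neq0$, then
\begin{equation}\label{eq:bochner}
\operatorname{div}_\m\Big(g_{\nabla\Psi}^{-1}\,d\,\frac{F(\nabla\Psi)^2}{2}\Big)-d(\operatorname{div}_\m\nabla\Psi)(\nabla\Psi)=\Ric_\infty(\nabla\Psi)+\|\nabla^2\Psi\|^2 .
\end{equation}
Here $\nabla\Psi$ is the Legendre transform of $d\Psi$, $\nabla^2\Psi$ is its Chern covariant derivative with reference vector $\nabla\Psi$, and the norm is the Hilbert-Schmidt norm of $g_{\nabla\Psi}$.

\subsection{The metric differential}

Let $U\subset\R^2$ be an open square and let $f:U\to(\Z,\di_\Z)$ be Lipschitz. By the theorem of \textsc{Kirchheim} \cite{Ki}, for almost every $y\in U$ there is a seminorm $\md f_y$ such that
\[
\di_\Z\big(f(y+h),f(y+h')\big)=\md f_y(h-h')+o(|h|+|h'|).
\]
For $v\in\R^2$ we set
\[
\Lambda(f,v):=\sup\Big\{\frac{\di_\Z(f(y),f(y+hv))}{h}\,:\,h>0,\ \ y,\,y+hv\in U\Big\}.
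\]
This quantity is lower semicontinuous under pointwise convergence of $f$. Moreover
\begin{equation}\label{eq:Lambda}
\Lambda(f,v)=\operatorname*{ess\,sup}_{y\in U}\ \md f_y(v).
\end{equation}
Indeed $\ge$ is clear, and $\le$ follows by integrating along almost every segment parallel to $v$ and using the continuity of $f$.

\begin{definition}
Let $2\le p<\infty$. We say that $\Z$ has \emph{$p$-convex planes} if there is $c>0$ with the following property. For every Lipschitz map $f:U\to\Z$ and almost every $y$ at which $n=\md f_y$ is a norm,
\begin{equation}\label{eq:pconvex}
n(v+w)^p+n(v-w)^p\ge 2\,n(v)^p+2c\,n(w)^p\qquad\text{for all }v,w\in\R^2 .
\end{equation}
\end{definition}

\noindent The case $p=2$, $c=1$ corresponds to the property (ET) of \textsc{Lytchak} and \textsc{Wenger} \cite{LW}, which holds in spaces with curvature bounded above or below in the sense of Alexandrov. For $p\geq 2$ the space $L^p$ has $p$-convex planes, by Rademacher's theorem and Clarkson's inequality.

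\begin{prop}\label{prop:RCD}
Every $\RCD(K',N')$ space $\Z$ with $N'<\infty$ has $2$-convex planes.
\end{prop}

\begin{proof}
Suppose that $n=\md f_y$ is a norm. Along a sequence $r\to0$, the spaces $(\Z,\di_\Z/r,f(y))$, with normalized measures, converge to an $\RCD(0,N')$ space, and the maps $h\mapsto f(y+rh)$ converge to an isometric embedding of $(\R^2,n)$ into it. If $n(w)=1$, the image of $t\mapsto tw$ is a line. By the splitting theorem \cite{Gi2}, the limit space is a product $\R\times\Z'$ in which this line is $\R\times\{z'\}$. Hence for each $v$ there are $t_0,\rho$ such that $n(v+tw)^2=(t-t_0)^2+\rho^2$ for all $t$. This gives the parallelogram identity for $n$.
\end{proof}

\section{The Curvature of Slowly Varying Norms}

We fix $P>2$ and treat the compact and the non-compact example together. In the non-compact case the base $M$ is the half-plane $\{(u,z):u>0,\ z\in\R\}$, with
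\begin{equation}\label{eq:base}
g:=\frac{du^2+dz^2}{u},\qquad V:=-2\log u .
\end{equation}
In the compact case $M$ is an open disc with a collar $(0,1]\times\R/\mathbb Z$ at its boundary. We define $g$ and $V$ by \eqref{eq:base} on the collar and extend them smoothly to the rest of $M$, where by convention $u=1$. In both cases the completion $\bar M$ is proper, and is obtained by adding the boundary $\{u=0\}$. The distance from the boundary is $2\sqrt u$ for $u<1$.

From now on $\nabla$, $\nabla^2$ and their norms refer to $g$, while $D$ denotes Euclidean derivatives in $(u,z)$. We put $\Delta f:=\Delta_gf-\langle\nabla V,\nabla f\rangle$. Where \eqref{eq:base} holds, the Gauss curvature is $-1/(2u)$, $\nabla^2V=g/u$ and $|\nabla V|^2=4/u$. Therefore
\begin{equation}\label{eq:R}
\mathcal R(a):=\Ric_g(a,a)+\nabla^2V(a,a)-\frac{dV(a)^2}{16}\ \ge\ \frac{|a|^2}{4u}\qquad\text{for }a\in TM,
\end{equation}
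and, for an absolute constant $C_0$,
\begin{equation}\label{eq:coords}
\Delta f=u(f_{uu}+f_{zz})+2f_u,\qquad|\nabla f|^2=u|Df|^2,\qquad|\nabla^2f|\le C_0\big(u|D^2f|+|Df|\big).
\end{equation}

Let $\T^2=\R^2/\mathbb Z^2$, $\X^\circ:=M\times\T^2$ and $\m:=e^{-V}\vol_g\otimes\mathcal L^2$. We write tangent vectors as $(a,b)$ with $a\in TM$ and $b=(b_1,b_2)\in\R^2$. Consider positive definite quadratic forms
\begin{equation}\label{eq:Q}
Q_i(a,b):=\delta_i\big(|a|^2+|b|^2\big)+\frac{(b_2-s_ib_1)^2}{t_i^2},\qquad\delta_i,t_i>0,\quad s_i\in\R,
\end{equation}
and, for $w=(w_0,\dots,w_k)\in[0,1]^{k+1}$, the norms
\begin{equation}\label{eq:Phi}
\Phi_w(a,b):=(1+w_0)\Big(\big(|a|^2+|b|^2\big)^{P/2}+\sum_{i=1}^kw_i\,Q_i(a,b)^{P/2}\Big)^{1/P}.
\end{equation}
They are smooth off the origin. They are strongly convex, because $\Phi_w^P$ has positive definite Hessian there. A smooth map $W=(w_0,\dots,w_k):M\to[0,1]^{k+1}$ thus defines a Finsler structure $F=\Phi_{W}$ on $\X^\circ$.

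\begin{prop}\label{prop:curv}
There is $C\ge1$, depending only on $P$ and on $Q_1,\dots,Q_k$, with the following property. For every $W$ and every nonzero tangent vector $(a,b)$ there are numbers $\kappa_i\in[1/C,C]$ such that
\begin{equation}\label{eq:curv}
\Ric_{20}(a,b)\ \ge\ \mathcal R(a)-CJ|a|^2+\sum_{i=0}^k\big(-\kappa_i\Delta w_i-C|\nabla w_i|^2\big)|b|^2,
\end{equation}
where $J:=|\nabla^2W|+|\nabla W|^2+|\nabla W||\nabla V|$.
\end{prop}

\begin{proof}
Suppose first that $W$ is constant. Then $F$ is invariant under the parallel transport of the Riemannian product $M\times\T^2$, so it has the same geodesic equation and $\Ric(a,b)=\Ric_g(a,a)$. The ratio between $\vol_{g_v}$ and the product volume depends only on $(|a|,b)$, which is constant along geodesics. So $\psi=V+\text{const}$ and, since $n=4$, we get $\Ric_{20}(a,b)=\mathcal R(a)$.

For general $W$, take normal coordinates $x$ for $g$ at a point $x_0$. The function $F^2$ depends on $x$ only through $W$ and $g_{ij}$. Consider the coordinate expression of $\Ric_{20}$ in terms of the geodesic spray. It is a sum of terms, each of which is a smooth coefficient times either a second derivative, or a product of two first derivatives, of the functions $W,g_{ij},V$. At $x_0$ the coefficients depend only on $W(x_0)$ and $(a,b)$, and the first derivatives of $g_{ij}$ vanish. The terms without derivatives of $W$ add up to $\mathcal R(a)$, by the constant case. Hence
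\[
E(a,b):=\Ric_{20}(a,b)-\mathcal R(a)
\]
is a combination of $\nabla^2W$, $\nabla W\otimes\nabla W$ and $\nabla W\otimes\nabla V$. Since $[0,1]^{k+1}$ is compact, $E$ is a $2$-homogeneous function whose $C^2$ norm on the unit sphere is at most $CJ$. It is even in $(a,b)$. It is also even in $b$, because $y\mapsto-y$ on $\T^2$ preserves $F$ and $\m$. So it is even in $a$, and
\begin{equation}\label{eq:even}
|E(a,b)-E(0,b)|\le CJ|a|^2 .
\end{equation}
This follows from Taylor's formula if $|a|\le|b|$, and is immediate if $|a|\ge|b|$.

It remains to estimate $E(0,b)=\Ric_{20}(0,b)$ for $b\ne0$. Let $h(w,\cdot)$ be the Legendre transform of $b\mapsto\Phi_w(0,b)^2/2$, and let $\eta$ be the covector dual to $b$ for $w=W(x_0)$. We apply \eqref{eq:bochner} to the locally defined function $\Psi(x,y)=\langle\eta,y\rangle$. Since $\Phi_w$ is invariant under $O(2)$ acting on $a$, the Finsler gradient of $\Psi$ is $(0,\partial_\eta h(W(x),\eta))$. It equals $(0,b)$ at $x_0$, it is divergence free, and half of its squared norm is $h(W(x),\eta)$. By the same symmetry, the fundamental tensor at this vector is block diagonal, and its inverse acts on $T^*M$ as $\lambda\,g^{-1}$, where $\lambda=\lambda(W(x),\eta)>0$. The left-hand side of \eqref{eq:bochner} is therefore
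\[
e^{V}\operatorname{div}_g\big(e^{-V}\lambda\,\nabla[h(W,\eta)]\big)=\lambda\sum_i\partial_{w_i}h\ \Delta w_i+O\big(|\nabla W|^2|b|^2\big).
\]
We have $\partial_{w_i}h=-\partial_{w_i}\Phi_w(0,b)^2/2<0$. By compactness, $\kappa_i:=-\lambda\,\partial_{w_i}h/|b|^2$ lies in $[1/C,C]$. Finally, at $x_0$ the Chern Hessian of $\Psi$ and the number $\psi'(0)$ are linear in $\nabla W$; the term $dV(a)$ in $\psi'(0)$ vanishes because $a=0$. Both are thus $O(|\nabla W||b|)$, and
\[
\Ric_{20}(0,b)\ge\Big(-\sum_i\kappa_i\Delta w_i-C|\nabla W|^2\Big)|b|^2 .
\]
Together with \eqref{eq:even} this proves \eqref{eq:curv}.
\end{proof}

We now choose the first function. Where \eqref{eq:base} holds we set
\[
w_0:=(1+u^{1/4})^{-\varepsilon_0},\qquad0<\varepsilon_0<1,
\]
and in the compact case we extend it smoothly to $M$ with values in $[0,1]$. Let $F_0:=\Phi_{w_0}$.

\begin{lemma}\label{lem:start}
For $\varepsilon_0$ small there is $K_0\le0$ such that $\Ric_{20}>K_0F_0^2$ on all nonzero vectors, with $K_0=0$ in the non-compact case. Moreover, for some $c_0>0$, as $u\to0$ we have
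\begin{equation}\label{eq:w0}
-\Delta w_0\ge c_0u^{-3/4},\qquad|\nabla w_0|=O(u^{-1/4}),\qquad|\nabla^2w_0|=O(u^{-3/4}).
\end{equation}
\end{lemma}

\begin{proof}
Let a prime denote $u\,\partial_u$, and put $q=u^{1/4}/(1+u^{1/4})$. Then
\[
w_0'=-\tfrac14\varepsilon_0\,q\,w_0,\qquad w_0''=\tfrac14(1-q-\varepsilon_0q)\,w_0',\qquad\Delta w_0=\frac{w_0''+w_0'}{u}.
\]
Hence $-\Delta w_0\ge|w_0'|/(2u)$, $|\nabla w_0|^2=|w_0'|^2/u\le\varepsilon_0(-\Delta w_0)$, and $|\nabla^2w_0|=O(|w_0'|/u)$. This gives \eqref{eq:w0}, and also $J=O(\varepsilon_0/u)$ with an absolute constant. By \eqref{eq:R} and \eqref{eq:curv}, for $\varepsilon_0$ small we get $\Ric_{20}>0$ wherever \eqref{eq:base} holds. In the compact case the rest of $\X^\circ$ is relatively compact, and we take $K_0$ negative enough.
\end{proof}

The other functions are bumps centered on the boundary. Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/3,\infty)$. For $|z_i|\le1/8$, $0<\varepsilon_i\le1/2$ and $r_i>0$, set
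\begin{equation}\label{eq:bump}
w_i(u,z):=\chi(u)\chi(|z|)\Big(\frac{r_i^2}{r_i^2+u^2+(z-z_i)^2}\Big)^{\varepsilon_i}.
\end{equation}
This function is smooth up to the boundary, compactly supported in $\bar M$ and nonincreasing in $u$, and $w_i(0,z_i)=1$. As $r_i\to0$ with $\varepsilon_i$ fixed, it tends to $0$ with all its derivatives outside every neighborhood of $(0,z_i)$. We write $F_k:=\Phi_{(w_0,\dots,w_k)}$. The next statement says that any form $Q_k$ can be switched on near any boundary point without losing the curvature bound.

\begin{prop}\label{prop:step}
Suppose that $F_{k-1}$ satisfies $\Ric_{20}>K_0F_{k-1}^2$ on all nonzero vectors. Given $Q_k$ and $z_k$, there is $\varepsilon_k>0$ such that, for all sufficiently small $r_k$, the structure $F_k$ satisfies $\Ric_{20}>K_0F_k^2$ on all nonzero vectors.
\end{prop}

\begin{proof}
Let $C$ be the constant of Proposition \ref{prop:curv} for $Q_1,\dots,Q_k$. It does not depend on $\varepsilon=\varepsilon_k$ or on $r=r_k$. Put $\rho^2=u^2+(z-z_k)^2$ and $\sigma=r^2+\rho^2$. On the square $S=\{u\le1/4,\ |z|\le1/4\}$, formula \eqref{eq:coords} gives
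\[
\Delta w_k=u\,w_k\Big(-\frac{8\varepsilon}{\sigma}+\frac{4\varepsilon(1+\varepsilon)\rho^2}{\sigma^2}\Big)\le-\frac{2\varepsilon u\,w_k}{\sigma},\qquad|\nabla w_k|^2\le\frac{4\varepsilon^2u\,w_k}{\sigma}.
\]
Thus $|\nabla w_k|^2\le2\varepsilon(-\Delta w_k)$ on $S$. There we also have $|Dw_k|=O(\varepsilon/u)$ and $|D^2w_k|=O(\varepsilon/u^2)$, with absolute constants. For $r$ small, $|Dw_k|+|D^2w_k|\le\varepsilon$ outside $S$.

The functions $w_1,\dots,w_{k-1}$ are fixed and smooth up to the boundary. By \eqref{eq:coords}, $\Delta w_i$ and $\nabla^2w_i$ are bounded and $|\nabla w_i|=O(\sqrt u)$ for $1\le i<k$. Combining these bounds with \eqref{eq:w0}, we find an absolute constant $C_1$ such that
\[
uJ\le C_1\varepsilon+o(1)\qquad\text{as }u\to0,
\]
uniformly for small $r$. Fix $\varepsilon$ with $CC_1\varepsilon\le1/8$ and $2\varepsilon C^2\le1$. Then the $k$-th term of the sum in \eqref{eq:curv} is nonnegative on $S$, and is bounded below outside $S$ uniformly in $r$. We obtain
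\[
\Ric_{20}(a,b)\ge\Big(\frac18-o(1)\Big)\frac{|a|^2}{u}+\Big(\frac{c_0}{C}\,u^{-3/4}-O(u^{-1/2})\Big)|b|^2 .
\]
So there is $u_0>0$, independent of small $r$, such that $\Ric_{20}>0\ge K_0F_k^2$ on $\{u\le u_0\}$. On $\{u\ge u_0\}$ the structures $F_k$ and $F_{k-1}$ agree outside a fixed compact set, and $F_k\to F_{k-1}$ smoothly as $r\to0$. Hence the strict inequality persists there for $r$ small.
\end{proof}

\section{Construction of the Space}

We organize the positive integers in a tree with root $1$. To each $k\ge2$ we assign a parent $\pi(k)<k$ and a sign $\sigma(k)\in\{\pm1\}$, in such a way that every pair $(j,\pm1)$ occurs for infinitely many $k$. The level is defined by $\ell(1)=1$ and $\ell(k)=\ell(\pi(k))+1$. Set
\[
\tau_j:=\frac{j^{-1/P}}{\log(j+2)},\qquad B_0:=1,\qquad B_j:=B_{j-1}+2\tau_j^P,\qquad\tau(k):=\tau_{\ell(k)}.
\]
Then $\tau_j<1$ and
\begin{equation}\label{eq:sums}
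B_\infty:=\sup_jB_j<\infty,\qquad\sum_j\tau_j^p=\infty\quad\text{for every }p<P .
\end{equation}
The slopes in \eqref{eq:Q} will be $s_1:=0$ and
\begin{equation}\label{eq:slopes}
s_k:=s_{\pi(k)}+\sigma(k)\,\tau(\pi(k))\,t_{\pi(k)} .
\end{equation}
Thus $s_k$ is an endpoint of $I_{\pi(k)}$, where $I_j:=[s_j-\tau(j)t_j,\ s_j+\tau(j)t_j]$. We also write
\[
G_k(z,s):=\sum_{i=1}^kw_i(0,z)\,Q_i\big(0,(1,s)\big)^{P/2},\qquad G_0:=0 .
\]

\begin{prop}\label{prop:choice}
One can choose $z_k,t_k,\delta_k,\varepsilon_k,r_k$, with $z_1=0$, so that for every $k\ge1$:
\begin{enumerate}
\item[(a)] $t_k,\delta_k\le2^{-k}$, and $|z_k-z_{\pi(k)}|\le2^{-k-3}$ if $k\ge2$;
\item[(b)] $F_k$ satisfies $\Ric_{20}>K_0F_k^2$ on all nonzero vectors;
\item[(c)] $G_k(z_j,s)<B_{\ell(j)}$ for all $j\le k$ and $s\in I_j$;
\item[(d)] $w_k(0,z_j)\,Q_k(0,b)^{P/2}\le2^{-k}|b|^P$ for all $j<k$ and $b\in\R^2$;
\item[(e)] the $C^k$ norm of $w_kQ_k^{P/2}$ on $\{u\ge1/k,\ |a|^2+|b|^2=1\}$ is at most $2^{-k}$.
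\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the choices have been made up to $k-1$. If $k\ge2$, then (c) gives $G_{k-1}(z_{\pi(k)},s_k)<B_{\ell(k)-1}$. By continuity we can choose $z_k$ as in (a), different from all the earlier points, such that
\[
G_{k-1}(z_k,s_k)<B_{\ell(k)-1}.
\]
For $k=1$ this inequality is trivial. Note that (a) keeps all the $z_k$ in $[-1/8,1/8]$.

Next take $t_k$ so small that $G_{k-1}(z_k,\cdot)<B_{\ell(k)-1}$ on all of $I_k$. For $s\in I_k$ we have $Q_k(0,(1,s))\le\delta_k(1+s^2)+\tau(k)^2$. So for $\delta_k$ small, $Q_k(0,(1,s))^{P/2}\le2\tau(k)^P$ on $I_k$. Since $w_k\le1$, condition (c) will hold for $j=k$, whatever $\varepsilon_k$ and $r_k$ are.

Now take $\varepsilon_k$ from Proposition \ref{prop:step}, and let $r_k\to0$. Then (b) holds eventually. So do (d), (e) and (c) for $j<k$, because $w_k$ tends smoothly to $0$ away from $(0,z_k)$ and the intervals $I_j$ are compact.
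\end{proof}

By (e), the $F_k$ converge smoothly on compact sets of nonzero vectors to
\begin{equation}\label{eq:F}
F(a,b)=(1+w_0)\Big(\big(|a|^2+|b|^2\big)^{P/2}+\sum_{i=1}^\infty w_i\,Q_i(a,b)^{P/2}\Big)^{1/P}.
\end{equation}
As before, $F$ is strongly convex. It is therefore a smooth reversible Finsler structure on $\X^\circ$, and by (b) and (a)
\begin{equation}\label{eq:Fbounds}
\Ric_{20}\ge K_0F^2,\qquad F(a,b)\ge\big(|a|^2+|b|^2\big)^{1/2},\qquad F(a,0)\le4|a| .
\end{equation}
We define $(\X,\di)$ as the completion of $\X^\circ$ with respect to the distance of $F$, and we extend $\m$ by zero.

\begin{lemma}\label{lem:top}
The space $\X$ is naturally homeomorphic to $\bar M\times\T^2$, and it is proper and geodesic.
\end{lemma}

\begin{proof}
By \eqref{eq:Fbounds}, $\di$ dominates the Riemannian product distance. Conversely, for every $x''\in M$ there is a constant $C(x'')$ such that
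\[
\di\big((x,y),(x',y')\big)\le4\di_g(x,x'')+4\di_g(x',x'')+C(x'')\,|y-y'| .
\]
We may take $x''$ arbitrarily close to any given point of $\bar M$. So the two distances have the same Cauchy sequences and their completions have the same topology. Closed $\di$-balls are bounded in $\bar M\times\T^2$, hence compact, and a proper length space is geodesic.
\end{proof}

The obstruction to embedding lies in the boundary tori $y\mapsto p_k(y):=(0,z_k,y)$. We put $v_k:=(1,s_k)$ and $e:=(0,1)$.

\begin{lemma}\label{lem:tori}
There is $A<\infty$ such that for every $k$:
\begin{enumerate}
\item[(1)] $p_k:\T^2\to\X$ is bi-Lipschitz;
\item[(2)] $\di(p_k(y),p_k(y+hv_k))\le Ah$ for all $y$ and all $h>0$;
\item[(3)] $\di(p_k(y),p_k(y+he))\ge h/(2t_k)$ for all $y$ and all sufficiently small $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $u\to0$, the norms $b\mapsto F(0,b)$ over the point $(u,z_k)$ increase to
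\[
N_k(b):=2\Big(|b|^P+\sum_iw_i(0,z_k)\,Q_i(0,b)^{P/2}\Big)^{1/P},
\]
which is finite by (d). Using straight segments in the tori over $(u,z_k)$ and letting $u\to0$, we get $\di(p_k(y),p_k(y+b))\le N_k(b)$. Together with \eqref{eq:Fbounds} this proves (1). By (a) and \eqref{eq:slopes} we have $|s_k|\le1$, so (c) gives $N_k(v_k)\le A:=2(2^{P/2}+B_\infty)^{1/P}$. This proves (2).

For (3), note that $w_k\ge1/2$ on a neighborhood of $(0,z_k)$ in $\bar M$, and over it $F(a,b)\ge|b_2-s_kb_1|/(2t_k)$. For $h$ small, an almost shortest curve in $\X^\circ$ between points close to $p_k(y)$ and $p_k(y+he)$ is short, by (1). By \eqref{eq:Fbounds} it stays over this neighborhood, and its lift to $\R^2$ has displacement close to $he$. Integrating the bound on $F$ gives (3).
\end{proof}

\section{Main Result}

We now prove Theorem \ref{thm:main}. Property (ii) follows from \eqref{eq:F}: each tangent norm is an $\ell^P$-sum of Euclidean norms, and Euclidean spaces embed isometrically in $L^P$. We will obtain the condition $\CD(K_0,20)$. In the non-compact case $K_0=0$, and in the compact case we reach any prescribed $K<0$ by rescaling the distance.

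\subsection{Proof of the curvature-dimension condition and of non-branching}

For $0<s\le1/4$ let $\X_s:=\{u\ge s\}\subset\X^\circ$.

\begin{lemma}\label{lem:convex}
Every geodesic with endpoints in $\X_s$ lies in $\X_s$. Every nonconstant geodesic $\gamma:[0,1]\to\X$ satisfies $\gamma((0,1))\subset\X^\circ$.
\end{lemma}

\begin{proof}
Let $R_s$ be the map which replaces the coordinate $u$ by $\max\{u,s\}$. The functions $w_i$ are nonincreasing in $u$, we have $|a|^2=(\dot u^2+\dot z^2)/u$, and $F$ is strictly increasing in $|a|$. Hence, for $0<u\le s$,
\begin{equation}\label{eq:raise}
F_{(s,z)}\big((0,\dot z),b\big)\le\frac{1+w_0(s)}{1+w_0(u)}\,F_{(u,z)}\big((\dot u,\dot z),b\big),
\end{equation}
with strict inequality if $\dot u\ne0$. So $R_s$ is $1$-Lipschitz on $\X^\circ$, and therefore on $\X$. A curve with endpoints in $\X_s$ which leaves $\X_s$ contains an arc in $\{0<u\le s\}$ along which $u$ is not constant, and $R_s$ strictly shortens this arc. This proves the first claim.

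Suppose that a geodesic of length $l>0$, with endpoints $p$ and $p'$, lies in the boundary. Subdivide it finely, move the subdivision points slightly into $\X^\circ$, and join consecutive points by almost shortest curves. This gives curves in $\{0<u\le s/16\}$ whose endpoints tend to $p,p'$ and whose lengths tend to $l$. For small $s$ and $u\le s/16$, the ratio in \eqref{eq:raise} is at most $1-cs^{1/4}$, with $c>0$. Thus $\di(R_sp,R_sp')\le(1-cs^{1/4})\,l$. By \eqref{eq:Fbounds}, $R_s$ moves points by at most $8\sqrt s$, so
\[
l\le(1-cs^{1/4})\,l+16\sqrt s,
\]
which is false for small $s$. Consequently, for a nonconstant geodesic $\gamma$, the set $\gamma^{-1}(\X^\circ)$ is dense in $[0,1]$. By the first claim it is an interval, so it contains $(0,1)$.
\end{proof}

\begin{prop}
The space $(\X,\di,\m)$ is non-branching and satisfies $\CD(K_0,20)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:convex}, nonconstant geodesics solve on $(0,1)$ the geodesic equation of the smooth Finsler manifold $\X^\circ$. Uniqueness for this equation gives non-branching.

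Fix $s$, and multiply $F$ by a smooth factor $\ge1$ which equals $1$ on $\X_{s/2}$ and grows so fast near the boundary that $\X^\circ$ becomes complete. By Lemma \ref{lem:convex} this changes neither the distances nor the geodesics between points of $\X_s$, and these geodesics stay in $\X_s$. By \eqref{eq:Fbounds} and Theorem \ref{thm:ohta}, $(\X_s,\di,\m|_{\X_s})$ is a $\CD(K_0,20)$ space. As $s\to0$ these spaces converge to $(\X,\di,\m)$ in the pointed measured Gromov-Hausdorff sense, and we conclude by stability.
\end{proof}

\subsection{Proof of non-embeddability}

Let $o:=p_1(0)$. In view of Proposition \ref{prop:RCD}, property (iii) is the case $p=2$ of the following statement.

\begin{theorem}\label{thm:noembed}
Let $2\le p<P$, and let $\Z$ have $p$-convex planes. Then no neighborhood of $o$ has a bi-Lipschitz embedding into $\Z$.
\end{theorem}

\begin{proof}
Suppose that $f$ is such an embedding. After rescaling $\Z$, which preserves \eqref{eq:pconvex}, we may assume that
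\[
\di(x,x')\le\di_\Z(f(x),f(x'))\le L\,\di(x,x') .
\]
The domain of $f$ contains $\{0\}\times\Omega\times U$, where $\Omega$ is an open interval containing $z_1=0$ and $U$ is a small open square. For $z_k\in\Omega$ let $f_k:=f\circ p_k:U\to\Z$. By Lemma \ref{lem:tori}, $f_k$ is bi-Lipschitz, and
\begin{equation}\label{eq:upper}
\Lambda(f_k,v_k)\le LA .
\end{equation}

We claim that every $k$ with $z_k\in\Omega$ has a child $k'$ with $z_{k'}\in\Omega$ and
\begin{equation}\label{eq:gain}
\Lambda(f_{k'},v_{k'})^p\ge\Lambda(f_k,v_k)^p+c\,2^{-p-1}\tau(k)^p .
\end{equation}
Put $w:=\tau(k)t_ke$. For almost every $y\in U$ the metric differential $n=\md(f_k)_y$ is a norm satisfying \eqref{eq:pconvex}, and $n(w)\ge\tau(k)/2$ by Lemma \ref{lem:tori}(3). Hence
\[
\max\big\{n(v_k+w)^p,\ n(v_k-w)^p\big\}\ge n(v_k)^p+c\,2^{-p}\tau(k)^p .
\]
Taking essential suprema and using \eqref{eq:Lambda}, we find a sign $\sigma$ such that
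\[
\Lambda(f_k,v_k+\sigma w)^p\ge\Lambda(f_k,v_k)^p+c\,2^{-p}\tau(k)^p .
\]
There are infinitely many $k'$ with $\pi(k')=k$ and $\sigma(k')=\sigma$. For all of them $v_{k'}=v_k+\sigma w$, by \eqref{eq:slopes}. Along these indices $z_{k'}\to z_k$ by (a), so eventually $z_{k'}\in\Omega$, and $f_{k'}\to f_k$ pointwise by Lemma \ref{lem:top}. The lower semicontinuity of $\Lambda$ gives \eqref{eq:gain} for $k'$ large.

Starting from the root and applying the claim $j$ times, we reach an index $k$ with
\[
\Lambda(f_k,v_k)^p\ge c\,2^{-p-1}\sum_{i=1}^j\tau_i^p .
\]
By \eqref{eq:sums} the right-hand side is unbounded in $j$, which contradicts \eqref{eq:upper}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. It also shows that $\X$ has no bi-Lipschitz embedding into a space with curvature bounded above or below in the sense of Alexandrov, or into $L^p$ for $2\le p<P$. We end with two consequences for the compact example.

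\begin{corollary}\label{cor:KS}
The distance $\di_\Ks$ is equivalent to $\di$ and $(\X,\di_\Ks,\m)$ is infinitesimally Hilbertian. However, if $\di'$ is any distance equivalent to $\di$ and $\m'$ is any measure such that $(\X,\di',\m')$ is infinitesimally Hilbertian, then $(\X,\di',\m')$ satisfies $\CD(K',N')$ for no $K'\in\R$ and $N'<\infty$.
\end{corollary}

\begin{proof}
The space is geodesic and has finite measure. It is doubling and supports a Poincar\'e inequality, because it is $\CD(K,20)$ \cite{St,Ra}. It is locally Minkowski, because at each point of $\X^\circ$ the rescalings of a smooth chart have the properties required in \cite{MR}. The first statement is then the main result of \cite{MR}. The second follows from (iii), applied to the identity map.
\end{proof}

\begin{corollary}\label{cor:smooth}
The spaces $\X_s$ are smooth compact Finsler manifolds with convex boundary. They satisfy $\Ric_{20}\ge KF^2$ and have uniformly bounded diameter. Given $L\geq 1$, $K'\in\R$ and $N'<\infty$, for all small $s$ there is no map $f$ from $\X_s$ to an $\RCD(K',N')$ space such that $\di\le\di_\Z(f(\cdot),f(\cdot))\le L\di$.
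\end{corollary}

\begin{proof}
Only the last statement needs a proof. Suppose that such maps $f_i:\X_{s_i}\to\Z_i$ exist for some $s_i\to0$. Base $\Z_i$ at the image of a fixed point of $\X^\circ$ and normalize its measure. A subsequence converges to an $\RCD(K',N')$ space. The sets $\X_{s_i}$ exhaust $\X^\circ$, so by the Arzel\`a-Ascoli theorem the $f_i$ subconverge to a bi-Lipschitz embedding of $\X^\circ$ into the limit. It extends to $\X$, contradicting (iii).
\end{proof}

\end{document}
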